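\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\begin{center}
MAXON--ROTON SHIFT IN AN INFINITE BOSE--FERMI MIXTURE:\\
A PROOF OF THE RANDOM PHASE FORMULA
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
The shift of the Bogoliubov curve caused by a fermion admixture is derived from the untruncated many-body Hamiltonian. The ground state of a continuum mixture with smooth repulsive potentials is considered in the limit of many particles per interaction volume. It is proved that, whenever the mixture stays homogeneous, its dynamic structure factor converges to the random phase formula with the retarded Lindhard function. The convergence holds at each nonzero wave vector, uniformly in large volumes, and the couplings need not be small. Homogeneity is proved for isotopes with a potential of positive type and for a class of mixtures with no direct force between the fermions. The Bose line moves up when it lies above the fermion spectrum and down when it lies below. Two-sided bounds on the shift are given.
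\end{quote}

\section{Introduction}

Neutron scattering shows that dissolved $^3$He displaces the maxon--roton curve of $^4$He \cite{hss,fak}. Baranov and Yarunin \cite{by} modelled this by a Bogoliubov condensate coupled to fermions. They retained one of four scattering terms and obtained shifts of both signs from prescribed changes of the potential and of the condensate density. Here all terms are kept, and the shift is determined in a limit where the errors are proved to vanish.

The limiting formula is the random phase approximation (RPA), which is not new as an approximation. Repulsion between the roton and the particle--hole band was discussed in \cite{br}, an RPA-like scheme for helium in \cite{ls}, and a correlated-basis theory in \cite{fab}. Both signs of the phonon shift were predicted for dilute gases in \cite{yip,vg}. These works do not bound the neglected terms.

The closest theorem is due to C\'ardenas, Miller, Mitrouskas and Pavlovi\'c \cite{cmmp}. They find the low eigenvalues of a mixture on a fixed torus when the fermions are much faster than the bosons. The induced force is then instantaneous and can only lower the Bogoliubov curve. Spectra of mean-field Bose gases \cite{sei,dn}, of one impurity \cite{ms} and of Fermi gases \cite{chn} are known for fixed volumes or volumes restricted by the density. For the infinite Fermi gas the RPA upper bound on the energy is proved in \cite{blps}. To our knowledge, neither the retarded response of a mixture nor its infinite-volume dispersion law has been derived rigorously. We obtain both.

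Sections 2--4 prove the RPA for every homogeneous ground state (Theorem 1). We start from the equation of motion for the density \cite{ec}, and measure its remainder by the double commutator familiar from Bogoliubov's inequality and from sum rules \cite{bdmp}. This quantity is local, so neither a spectral gap nor Bose condensation is needed. Section 5 proves homogeneity (Theorem 2), and Section 6 classifies the shifts (Theorem 3). The ground state estimates are proved in the Appendix.

\section{Hamiltonian and inelastic scattering}

Bosons ($b$) and fermions ($f$) with $s$ spin states move on a torus of volume $V=L^3$. Greek indices run over $b,f$. With $P_j=-i\hbar\nabla_j$,
\begin{equation}\label{H}
H=T+U-\mu_bN_b-\mu_fN_f,\quad T=\sum_j\frac{P_j^2}{2m_j},\quad
U=\frac1\rho\sum_{i<j}v_{ij}(x_i-x_j).
\end{equation}
The potentials $v_{bb}=g$, $v_{bf}=v_{fb}=\lambda$, $v_{ff}=w$ are fixed, even, nonnegative functions in $C_c^\infty(\mathbb R^3)$, with $g(0)>0$. The choice $w=0$, made in \cite{by}, is allowed. We write $\hat v(p)=\int v(x)e^{-ipx}dx$.

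Fix $n_b,n_f,p_F>0$ and put $\mu_0=p_F^2/2m_f$,
\begin{equation}\label{par}
\hbar^3=\frac{s\,p_F^3}{6\pi^2n_f\rho},\qquad
\mu_\alpha=\sum_\beta\hat v_{\alpha\beta}(0)n_\beta+\delta_{\alpha f}\mu_0 .
\end{equation}
Thus $p_F$ is the Fermi momentum at density $\rho n_f$. \emph{The limit} means any sequence with
$$\rho\to\infty,\qquad L\to\infty,\qquad \hbar\to\hbar_0\in[0,\infty).$$
No relation between $L$ and $\rho$ is imposed, so the thermodynamic limit may be taken first. There are two main cases.
\begin{itemize}
\item For $s=2$ we have $\hbar_0=0$. After rescaling $x$, this is the Kac limit \cite{kac}: masses, densities and Planck's constant are fixed, and the potentials are proportional to $\gamma^3v(\gamma x)$ with $\gamma\to0$.
\item For $s$ proportional to $\rho$ we have $\hbar_0>0$. Quantum recoil survives, and the regime $p_F\ll\hbar|p|$ of \cite{by} is included.
\end{itemize}
The positive constants $C,c$ below do not depend on $\rho,L,s$.

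Let $\Omega$ be a normalized ground state of $H$ in Fock space, with energy $E_0$ and definite $N_b$, $N_f$ and total momentum. It exists because the repulsion $g$ and the Pauli principle make the energy tend to $+\infty$ with the particle number. It is smooth, and all operators used below preserve smoothness. Brackets $\av{\cdot}$ denote expectations in $\Omega$. The ground states are called \emph{homogeneous} if, in the limit,
\begin{equation}\label{hom}
\Big\|\Big(\frac1\rho\sum_{j\in\alpha}\varphi(x_j)-n_\alpha\int\varphi\Big)\Omega\Big\|\to0
\quad\text{for all }\varphi\in C_c^\infty(\mathbb R^3),\ \alpha=b,f.
\end{equation}
This excludes phase separation and crystallization.

Take $p\in(2\pi/L)\mathbb Z^3$ converging to a nonzero vector, also denoted by $p$. Put $N_\alpha(p)=\sum_{j\in\alpha}e^{ipx_j}$. Inelastic scattering measures
$$
S_{\alpha\beta}(p,\omega)=\frac1{\rho V}\sum_n\overline{\av{n|N_\alpha(p)|\Omega}}\,\av{n|N_\beta(p)|\Omega}\,
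\delta\Big(\omega-\frac{E_n-E_0}\hbar\Big),
$$
where $|n\rangle$ are the eigenstates of $H$. We use the positive matrix measure
\begin{equation}\label{sigma}
\sigma_{\alpha\beta}(d\omega)=\frac\omega\hbar\big[S_{\alpha\beta}(p,\omega)-S_{\beta\alpha}(-p,-\omega)\big]d\omega ,
\end{equation}
which determines $S$ at all $\omega>0$. For operators $X,Y$ define
\begin{equation}\label{form}
(X,Y)=\frac{\av{[X^*,[H,Y]]}}{\rho V\hbar^2}
=\frac{\av{X^*(H-E_0)Y}+\av{Y(H-E_0)X^*}}{\rho V\hbar^2}.
\end{equation}
This form is nonnegative and invariant under $X\mapsto X_t=e^{iHt/\hbar}Xe^{-iHt/\hbar}$. Inserting eigenstates gives
$$
C_{\alpha\beta}(t):=(N_\alpha(p),N_\beta(p)_t)=\int e^{i\omega t}\sigma_{\alpha\beta}(d\omega).
$$
The $f$-sum rule reads $C_{\alpha\alpha}(0)=p^2N_\alpha/(m_\alpha\rho V)$.

\section{Boson $\leftrightarrow$ fermion energy transfer}

The free evolution of $N_\beta(p)$ over a time $\tau$ is
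$$
W_\beta(\tau)=\sum_{j\in\beta}e^{i\hbar ap/2}e^{ipx_j}e^{iaP_j},\qquad a=\tau p/m_\beta ,
$$
where $e^{iaP}$ translates by $\hbar a$. Differentiating $W_\beta(\tau)_{t-\tau}$ in $\tau$ gives
\begin{equation}\label{duh}
N_\beta(p)_t=W_\beta(t)+\int_0^t\Big(\frac i\hbar[U,W_\beta(\tau)]\Big)_{t-\tau}d\tau .
\end{equation}
Let $F_b(a)=1$, and let $F_f(a)$ be the mean of $e^{iaP}$ over the ball $|P|\le p_F$. Put
\begin{equation}\label{M}
M_\beta(\tau)=\frac{2n_\beta}\hbar\sin\Big(\frac{\hbar\tau p^2}{2m_\beta}\Big)F_\beta\Big(\frac{\tau p}{m_\beta}\Big).
\end{equation}

A \emph{local operator of order zero at $y$}, and its centred part, are
\begin{equation}\label{loc}
A(y)=\frac1\rho\sum_{j\in\alpha}\varphi(x_j-y)e^{iaP_j},\qquad
\delta A(y)=A(y)-n_\alpha F_\alpha(a)\int\varphi .
\end{equation}
In an operator of \emph{order one}, a component of $P_j$ is appended on the right of each summand. In all estimates $a$ is bounded, and $\varphi$ ranges over a set with bounded supports and bounded derivatives of each order. Finite sums of such operators and constants are also called local.

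By the Dixmier--Malliavin theorem \cite{dm}, every function in $C_c^\infty(\mathbb R^3)$ is a finite sum of convolutions of two such functions. Hence
$$v_{\alpha\beta}(x-x')=\sum_r\int u_r(x-y)u_r'(x'-y)\,dy,\qquad
\hat v_{\alpha\beta}(p)=\sum_r\hat u_r(p)\hat u_r'(-p).$$
Up to multiples of $N_b$ and $N_f$, the operator $U$ is therefore a finite sum of terms
\begin{equation}\label{U}
\frac\rho2\int A(y)A'(y)\,dy ,
\end{equation}
where $A,A'$ are given by \eqref{loc} with $a=0$ and profiles $u=u_r$, $u'=u_r'$.

Suppose that $A$ belongs to the species $\gamma$ and $A'$ to $\beta$. Then $\frac i\hbar[A'(y),W_\beta]=e^{ipy}B(y)$, where $B$ has the form \eqref{loc} with
$$
\varphi(x)=\frac i\hbar\big(u'(x)-u'(x+\hbar a)\big)e^{ipx+i\hbar ap/2}.
$$
This profile is bounded with all derivatives, uniformly in $\hbar$. Direct integration gives
$$
B-\delta B=-M_\beta(\tau)\hat u'(-p),\qquad \int e^{ipy}B(y)\,dy=0,
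$$
$$
\rho\int e^{ipy}A(y)\,dy=\hat u(p)N_\gamma(p).
$$
Split $A$ and $B$ into constants and centred parts, and use $\int e^{ipy}dy=0$. The commutator with the first factor in \eqref{U} is treated in the same way and supplies the other half of $\hat v$. We obtain
\begin{equation}\label{split}
\frac i\hbar[U,W_\beta(\tau)]=-M_\beta(\tau)\sum_\gamma\hat v_{\beta\gamma}(p)N_\gamma(p)+R_\beta(\tau),
\end{equation}
where $R_\beta$ is a finite sum of operators
\begin{equation}\label{R}
R=\rho\int e^{ipy}\,\delta A(y)\,\delta B(y)\,dy
\end{equation}
with $A,B$ local of order zero. Equations \eqref{duh} and \eqref{split} give the exact relation
\begin{align}
C_{\alpha\beta}(t)={}&(N_\alpha(p),W_\beta(t))-\sum_\gamma\int_0^tC_{\alpha\gamma}(t-\tau)\,\hat v_{\gamma\beta}(p)M_\beta(\tau)\,d\tau\nonumber\\
&+\int_0^t(N_\alpha(p),R_\beta(\tau)_{t-\tau})\,d\tau. \label{exact}
\end{align}

The first term can be computed. Since $\av{[H,\cdot]}=0$ and $N_\alpha(p)$ commutes with $U$, the Jacobi identity replaces $H$ by $T$ in it, up to the commutator of $T$ with
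$$[N_\alpha(p)^*,W_\beta]=2i\delta_{\alpha\beta}\sin(\hbar ap/2)\sum_{j\in\beta}e^{iaP_j}.$$
That commutator is zero. Using $[T,W_\beta]=-i\hbar\,dW_\beta/dt$, we find
\begin{equation}\label{source}
(N_\alpha(p),W_\beta(t))=\delta_{\alpha\beta}\frac d{dt}\Big[\frac2\hbar\sin\Big(\frac{\hbar tp^2}{2m_\beta}\Big)
\frac1{\rho V}\Big\langle\sum_{j\in\beta}e^{itpP_j/m_\beta}\Big\rangle\Big].
\end{equation}

\section{Effective equation for the density response}

Let $\eta$ be the periodization of $\exp(-\sqrt{1+x^2})$, so that $|\nabla\eta|\le\eta$. The local particle number is measured by
$$\Theta_y=1+\frac1\rho\sum_j\eta(x_j-y).$$
The next two lemmas are proved in the Appendix.

\begin{lemma}\label{l1}
For every $k\ge0$, $\av{\Theta_y^k}\le C_k$. Also $\av T\le C\rho V$. If $A$ is local of order zero and is placed within a bounded distance of $y$, then
\begin{equation}\label{A1}
\|\Theta_y^kA\psi\|\le C_k\|\Theta_y^{k+1}\psi\|.
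\end{equation}
For any function $Y$ of the momentum,
\begin{equation}\label{A2}
\Big|\Big\langle\psi,\frac1\rho\sum_{j\in\alpha}\varphi(x_j-y)Y(P_j)\Omega\Big\rangle\Big|
\le C\|\Theta_y^{1/2}\psi\|\Big(\frac1{\rho V}\Big\langle\sum_{j\in\alpha}|Y(P_j)|^2\Big\rangle\Big)^{1/2}.
\end{equation}
\end{lemma}

Let $E_F$ be the lowest eigenvalue of $T-\mu_0N_f$. Define
$$
K=\frac{\av{T-\mu_0N_f}-E_F}{\rho V}\ge0,\qquad
d_\alpha(k)=\frac{N_\alpha(k)}{\rho V}-n_\alpha\delta_{k,0}.
$$

\begin{lemma}\label{l2}
In the limit the following statements hold.

(i) $E_0\le{\cal E}+o(\rho V)$, where ${\cal E}=E_F-\frac12\rho V\sum\hat v_{\alpha\beta}(0)n_\alpha n_\beta$, and
\begin{equation}\label{en}
K+\frac12\sum_k\sum_{\alpha,\beta}\hat v_{\alpha\beta}(k)\av{d_\alpha(k)^*d_\beta(k)}\le o(1).
\end{equation}

(ii) Condition \eqref{hom} for the species $\alpha$ is equivalent to $\sum_{|k|\le k_0}\av{|d_\alpha(k)|^2}\to0$ for every $k_0$.

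(iii) If $K\to0$, then $\|\delta A\Omega\|\to0$ for all fermion operators \eqref{loc}.

(iv) If the ground states are homogeneous, then $K\to0$ and $\|\delta A\Omega\|\to0$ for all operators \eqref{loc}, uniformly over the sets of $a,\varphi$ specified above.
\end{lemma}

The remainder \eqref{R} is an integral over the whole volume. Its double commutator, however, is controlled by local fluctuations alone.

\begin{lemma}\label{l3}
For $R$ in \eqref{R},
$$(R,R)\le C\big(\|\delta A\Omega\|^{1/2}+\|\delta B\Omega\|^{1/2}+\rho^{-1}\big).$$
\end{lemma}

\begin{proof}
For one particle,
$$
[\varphi e^{iaP},\varphi'e^{ia'P}]=\big(\varphi(x)\varphi'(x+\hbar a)-\varphi'(x)\varphi(x+\hbar a')\big)e^{i(a+a')P},
$$
and the bracket on the right is $O(\hbar)$ with all derivatives. Also $[P,\varphi]=-i\hbar\nabla\varphi$. Together with \eqref{U}, this gives three rules for $A_1$ of order zero.
\begin{enumerate}
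\item $[A_1(y),A_2(y')]$ is $\hbar/\rho$ times a local operator of order at most that of $A_2$. It vanishes unless $|y-y'|\le C$.
\item $[T,A_1(y)]$ is $\hbar$ times a local operator of order at most one.
\item $[U,A_1(y)]$ is $\hbar$ times an integral, over $|y'-y|\le C$, of products of two local operators of order zero.
\end{enumerate}
Therefore $[H,R]=\rho\hbar\int Q(y')\,dy'$. Here $Q(y')$ is a combination, of bounded total weight, of products of at most three local operators near $y'$. At most one factor in each product has order one. Next,
$$
[R^*,[H,R]]=\rho^2\hbar\iint e^{-ipy}\Big(\delta B(y)^*[\delta A(y)^*,Q(y')]+[\delta B(y)^*,Q(y')]\,\delta A(y)^*\Big)dy\,dy'.
$$
Rule 1 supplies a factor $\hbar/\rho$ and restricts the integral to $|y-y'|\le C$. The prefactor and the volume now cancel the denominator in \eqref{form}. So $(R,R)$ is at most $C$ times the supremum of $|\av{\text{product}}|$ over products of the following kind: one factor is $\delta A^*$ or $\delta B^*$, there are at most three other local factors near it, and at most one of these has order one.

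Move the centred factor, say $\delta A^*$, to the far left, and the factor of order one to the far right. By rule 1, each exchange produces $\hbar/\rho$ times a shorter product. Such products have bounded expectation, by the same reordering, Lemma \ref{l1} and induction on their length. For the ordered product, \eqref{A2}, the kinetic energy bound and \eqref{A1} give
$$
|\av{\delta A\Omega,A_1A_2A_3\Omega}|\le C\|\Theta_y^{1/2}A_2^*A_1^*\delta A\Omega\|\le C\|\Theta_y^3\delta A\Omega\|.
$$
Finally, $\|\Theta_y^3\delta A\Omega\|^2\le\|\delta A\Omega\|\,\|\Theta_y^6\delta A\Omega\|\le C\|\delta A\Omega\|$ by Lemma \ref{l1}.
\end{proof}

Put $c_\alpha=n_\alpha p^2/m_\alpha$ and $\varepsilon_\alpha=\hbar_0p^2/2m_\alpha$. The free response functions are
\begin{equation}\label{free}
\chi_b(z)=\frac{c_b}{z^2-\varepsilon_b^2},\qquad
\chi_f(z)=\frac{3c_f}{4\pi p_F^3}\int_{|P|\le p_F}\frac{dP}{(z-pP/m_f)^2-\varepsilon_f^2}.
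\end{equation}

\begin{theorem}\label{t1}
If the ground states are homogeneous, then $\sigma$ converges weakly in the limit to the even matrix measure $\sigma^\infty$ determined by
\begin{equation}\label{rpa}
\int\frac{\sigma^\infty(d\omega)}{z^2-\omega^2}=
\begin{pmatrix}\chi_b(z)^{-1}-\hat g(p)&-\hat\lambda(p)\\-\hat\lambda(p)&\chi_f(z)^{-1}-\hat w(p)\end{pmatrix}^{-1},
\qquad {\rm Im}\,z>0 .
\end{equation}
\end{theorem}

\begin{proof}
Let $t$ range over a bounded interval $[0,t_0]$. The last term of \eqref{exact} tends to zero by the Schwarz inequality for \eqref{form}, time invariance, the $f$-sum rule and Lemmas \ref{l1}--\ref{l3}.

Taking expectations in Lemma \ref{l2}(iv) shows that $(\rho V)^{-1}\av{\sum_{j\in\beta}e^{iaP_j}}\to n_\beta F_\beta(a)$. The second derivatives in $a$ are bounded by the kinetic energy, so the first derivatives converge too, locally uniformly. Let $M$ now denote the diagonal matrix of the limits of \eqref{M}. Then \eqref{source} tends to $M'(t)$. By Gronwall's inequality, $C(t)$ converges uniformly on $[0,t_0]$ to the unique solution of
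$$
C^\infty(t)=M'(t)-\int_0^tC^\infty(t-\tau)\,\hat v(p)M(\tau)\,d\tau .
$$
For negative times use $C(-t)=C(t)^*$. L\'evy's continuity theorem, applied to the positive measures $\xi^*\sigma\xi$ with $\xi\in\mathbb C^2$, gives weak convergence to a measure $\sigma^\infty$.

Now $\int_0^\infty e^{izt}M(t)dt=-\chi$, where $\chi={\rm diag}(\chi_b,\chi_f)$, and $M(0)=0$. The Laplace transform of the last equation is therefore
$$\int\frac{\sigma^\infty(d\omega)}{z+\omega}=z\,(\chi^{-1}-\hat v(p))^{-1},$$
first for large ${\rm Im}\,z$ and then by analyticity. This matrix is symmetric, and $C^\infty$ is real. Hence $C^\infty$ and $\sigma^\infty$ are even, and \eqref{rpa} follows.
\end{proof}

\section{Interatomic potentials and homogeneity}

Define the Fermi energy density $e_F(r)=\frac35\mu_0n_f^{-2/3}r^{5/3}$. We consider two classes of potentials.

\medskip
\noindent(a) \ $\hat g(k)>0$ and $\hat g(k)\hat w(k)\ge\hat\lambda(k)^2$ for all $k$.

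\medskip
\noindent(b) \ $\hbar_0=0$ and $v_{\alpha\beta}=\kappa_{\alpha\beta}\,u*u$, where $u\in C_c^\infty$ is even, $u\ge0$, $\int u=1$ and $\hat u>0$. In addition, $(n_b,n_f)$ is the only minimizer on $[0,\infty)^2$ of
$$
e(r_b,r_f)=e_F(r_f)+\frac12\sum\kappa_{\alpha\beta}r_\alpha r_\beta-\sum\mu_\alpha r_\alpha .
$$

Class (a) contains isotopes, $g=\lambda=w$ with $\hat g>0$, at every concentration. Such potentials exist: take $\int_{1/2}^1(h*h)(x/\theta)\,d\theta$ for a radial bump $h\ge0$. Its transform is strictly positive because $\hat h$ is real and analytic and $\hat h(0)>0$.

Class (b) is defined by the usual common-tangent criterion of miscibility, and it allows $w=0$. Indeed, for $\kappa_{ff}=0$ and $\xi=r-n$,
$$
e(r)-e(n)\ge c\min(\xi_f^2,|\xi_f|)+\tfrac12\kappa_{bb}\xi_b^2+\kappa_{bf}\xi_b\xi_f .
$$
The last term is negative only if $-n_b\le\xi_b<0$ or $-n_f\le\xi_f<0$. For $\kappa_{bf}\le1$ its modulus is then at most $\frac14\kappa_{bb}\xi_b^2+C\kappa_{bf}\min(\xi_f^2,|\xi_f|)$. So the criterion holds at least for all small $\kappa_{bf}$.

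\begin{theorem}\label{t2}
In cases (a) and (b) the ground states are homogeneous. Hence \eqref{rpa} holds.
\end{theorem}

\begin{proof}
(a) The quadratic form in \eqref{en} is at least $|\hat gd_b+\hat\lambda d_f|^2/\hat g$ for each $k$. Thus $K\to0$, and
$$\sum_{|k|\le k_0}\av{|\hat g(k)d_b(k)+\hat\lambda(k)d_f(k)|^2}\to0 .$$
The fermions are homogeneous by Lemma \ref{l2}(iii) with $a=0$. Since $\hat g\ge c$ for $|k|\le k_0$, Lemma \ref{l2}(ii) shows that the bosons are homogeneous too.

(b) Put $A_\alpha(y)=\rho^{-1}\sum_{j\in\alpha}u(x_j-y)$. Then $N_\alpha=\rho\int A_\alpha$, and
$$U=\frac\rho2\int\sum\kappa_{\alpha\beta}A_\alpha A_\beta\,dy-\frac1{2\rho}\sum v_{\alpha\alpha}(0)N_\alpha .$$
Divide the torus into cubes of side $\ell\simeq\hbar^{1/2}$. Let $\rho\,r(x)$ be the mean fermion density in the cube containing $x$. The bound \eqref{neu} of the Appendix with $\delta=\ell$, followed by Jensen's inequality, gives
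$$
\av T\ge(1-\ell)\rho\Big\langle\int e_F(u*r)\,dy\Big\rangle-C\hbar^{1/2}N_f .
$$
Moreover $|u*r(y)-A_f(y)|\le C\ell\,\Theta_y$. Lemma \ref{l1} and translation invariance now yield
$$E_0/\rho V\ge\av{e(A_b(0),A_f(0))}-o(1).$$
On the other hand, $E_0/\rho V\le e(n_b,n_f)+o(1)$ by Lemma \ref{l2}(i). The function $e$ tends to infinity at infinity and has only one minimizer. Therefore $A_\alpha(0)\to n_\alpha$ in probability, and by Lemma \ref{l1} also in mean square. This says that $\sum_k\hat u(k)^2\av{|d_\alpha(k)|^2}\to0$. Since $\hat u>0$, Lemma \ref{l2}(ii) applies.
\end{proof}

\section{Shifts of the maxon and the roton}

Assume (a) or (b), so that $\hat w(p)\ge0$, and let $\hat\lambda(p)\ne0$. The boson entry of \eqref{rpa} is $c_b/D(z)$, where
\begin{equation}\label{D}
D(z)=z^2-E_p^2-c_b\hat\lambda^2Y(z),\quad Y=\frac{\chi_f}{1-\hat w\chi_f},\quad E_p^2=\varepsilon_b^2+c_b\hat g .
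\end{equation}
Here $E_p$ is the Bogoliubov frequency of the pure gas at the same boson density. This is the constant-volume comparison of \cite{by}.

Let $h$ be the probability density of $pP/m_f$ in the Fermi ball. It is even, and it decreases in $|\omega|$ until it vanishes at $p_F|p|/m_f$. Partial fractions in \eqref{free} give
$$
\chi_f(z)=c_f\int_{\mathbb R}\frac{\omega\,[h(\omega-\varepsilon_f)-h(\omega+\varepsilon_f)]}{2\varepsilon_f}\,\frac{d\omega}{z^2-\omega^2}.
$$
For $\varepsilon_f=0$ the weight is $-\omega h'(\omega)$. In both cases it is a probability density supported on the particle--hole band
$$
\omega_-\le|\omega|\le\omega_+,\qquad \omega_\pm=\max(\varepsilon_f\pm p_F|p|/m_f,\,0).
$$
It follows that $-Y$, like $-\chi_f$, maps the upper half-plane of $z^2$ into itself, and $Y\sim c_f/z^2$ at infinity. By the Herglotz representation,
\begin{equation}\label{Y}
Y(z)=\int\frac{\tau(d\omega)}{z^2-\omega^2},\qquad\tau\ge0,\qquad\int\tau(d\omega)=c_f .
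\end{equation}
The function $\chi_f$ is negative for $z^2<\omega_-^2$, and is positive and decreasing above the band. So $\tau$ lives on the band and at most one further point $\omega_z>\omega_+$, the zero sound, where $\hat w\chi_f=1$. Put $\omega_0=\omega_z$ if this point exists and $\omega_0=\omega_+$ otherwise. The bound $\chi_f\le c_f/(z^2-\omega_+^2)$ gives $\omega_0^2\le\omega_+^2+\hat wc_f$.

We call an atom of $\sigma_{bb}^\infty$ at $\pm E$ a \emph{line} at $E$, and put $G=c_bc_f\hat\lambda(p)^2$.

\begin{theorem}\label{t3}
(i) If $E_p>\omega_0$, the spectrum above $\omega_0$ is a single line $E>E_p$, and
$$\frac G{E^2-\omega_-^2}\le E^2-E_p^2\le\frac G{E^2-\omega_0^2}.$$

(ii) If $E_p<\omega_-$, the spectrum below $\omega_-$ is a single line $0<E<E_p$, and
$$\frac G{\omega_0^2-E^2}\le E_p^2-E^2\le\frac G{\omega_-^2-E^2}.$$

In (i) and (ii) the line carries a fraction $Z\ge(1+G/\Delta^2)^{-1}$ of the boson $f$-sum rule, where $\Delta$ is the distance from $E_p^2$ to $[\omega_-^2,\omega_0^2]$.

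(iii) If $\omega_+<E_p<\omega_z$, there is at most one line in $(\omega_+,\omega_z)$, and it lies below $E_p$. For $\hbar_0=0$ it is present exactly when $E_p^2>\omega_+^2+c_b\hat\lambda^2/\hat w$.

(iv) In the open band, $\sigma^\infty_{bb}$ has a positive continuous density. There are no lines there.
\end{theorem}

\begin{proof}
Off the support of $\tau$, $D$ is real and
$$\frac{dD}{d(z^2)}=1+c_b\hat\lambda^2\int\frac{\tau(d\omega)}{(z^2-\omega^2)^2}\ge1 .$$
So each gap contains at most one zero of $D$ and no other spectrum. At a zero, this derivative equals $1/Z$.

In case (i), $D(E_p)<0$ and $D\to+\infty$ at infinity. In case (ii), $D(E_p)>0$. Also $\hbar_0>0$ there, so (a) holds and $\hat\lambda^2|Y(0)|\le\hat\lambda^2/\hat w\le\hat g$. Hence $D(0)\le-\varepsilon_b^2<0$. This proves the existence and position of both lines. The bounds follow from $D(E)=0$ and \eqref{Y}. The estimate of $Z$ uses that $E$ is farther from the support of $\tau$ than $E_p$ is.

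In case (iii), $Y<0$ in the gap, so $D(E_p)>0$. For $\hbar_0=0$, $\chi_f\to+\infty$ at the band edge, so $D(\omega_++0)=\omega_+^2-E_p^2+c_b\hat\lambda^2/\hat w$. A zero exists exactly when this is negative.

In the open band the weight of $\chi_f$ is positive and locally Lipschitz. Thus $\chi_f(\omega+i0)$ and $D(\omega+i0)$ are continuous and nonreal, and Stieltjes inversion gives (iv).
\end{proof}

By Theorems \ref{t1} and \ref{t2} these are statements about the Hamiltonian \eqref{H}. For example, the fraction of its $f$-sum rule found in any sufficiently small fixed window about $\pm E$ tends to $Z$. For spin $\frac12$ one has $\omega_-=0$, and the two signs come from (i) and (iii). Case (ii) needs $\hbar_0>0$.

Now let $n_f,p_F\to0$ in the limiting formulas, with $E_p\ne\varepsilon_f$. Then $\omega_-$ and $\omega_0$ tend to $\varepsilon_f$, so $Z\to1$ and
\begin{equation}\label{shift}
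E-E_p=\frac{n_bn_f\,\hat\lambda(p)^2p^4}{2m_bm_fE_p\,(E_p^2-\varepsilon_f^2)}\,(1+o(1)).
\end{equation}
The shift changes sign where the Bogoliubov curve crosses the free fermion parabola.

For isotopes one may instead compare with the pure gas of the same \emph{total} density, whose frequency is given by $\bar E_p^2=E_p^2+n_f\hat gp^2/m_b$. Using $c_b\hat g=E_p^2-\varepsilon_b^2$, we get
$$
E^2-\bar E_p^2=n_f\,\hat g(p)p^2\Big(\frac1{m_f}-\frac1{m_b}\Big)\frac{E_p^2+\varepsilon_b\varepsilon_f}{E_p^2-\varepsilon_f^2}+o(n_f).
$$
For $m_f<m_b$ the sign rule is the same.

As an example take isotopes with $\hbar_0=m_b=1$, $m_f=\frac34$ and $n_b\hat g=\frac23e^{4-q}$, where $q=p^2$. Then $E_p^2=q^2/4+\frac23qe^{4-q}$ has a nondegenerate roton minimum at $q=4$ and a maxon in $1<q<2$. At any critical point
$$E_p^2=\frac{q^2}4+\frac{q^2}{2(q-1)},$$
which exceeds $\varepsilon_f^2=4q^2/9$ exactly when $q<25/7$. These strict inequalities persist when the Gaussian $g$ is multiplied by a wide radial cutoff of positive type, which puts it in class (a). So a dilute admixture raises the maxon and lowers the roton, with the potential held fixed.

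The results concern zero temperature and smooth repulsive forces, and they give no rate of convergence. Liquid helium has hard cores and few atoms per interaction volume, so no quantitative prediction for the experiments \cite{hss,fak} is claimed.

\section{Appendix}

\paragraph{Kinetic energy in a cube.} We use Neumann boundary conditions, as in \cite{dl}. In a cube of side $\ell$ the levels are $\hbar^2\pi^2|l|^2/2m_f\ell^2$ with $l\in\mathbb N_0^3$. For the $i$-th level, counted with spin, $i\le s\frac\pi6(|l|+\sqrt3)^3$. Hence
$$|l|^2\ge(1-\delta)(6i/\pi s)^{2/3}-3/\delta,\qquad0<\delta<1 .$$
Sum over $i$ and use \eqref{par}. The kinetic energy of $\rho\ell^3r$ fermions in the cube is at least
\begin{equation}\label{neu}
\rho\ell^3\Big[(1-\delta)e_F(r)-\frac{C\hbar^2r}{\delta\ell^2}\Big].
\end{equation}
This applies to the integral of $\sum_j|P_j\psi|^2$ over the region where a given set of fermions is in the cube, with the sum restricted to that set.

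\paragraph{Proof of Lemma \ref{l1}.} Take $y=0$. We remove one particle with a weight, as in Lieb's bound on ionization \cite{lieb}. Write
$$H=H^{(i)}+\frac{P_i^2}{2m_i}-\mu_i+\Phi_i,\qquad\Phi_i=\frac1\rho\sum_{j\ne i}v_{ij}(x_i-x_j)\ge0 .$$
The operator $H^{(i)}$ describes the other particles. It is at least $E_0$, because $E_0$ is the minimum over all particle numbers.

Let $J_i=\eta(x_i)^{1/2}\Theta^{k/2}$. The function $J_i\Omega$ has the correct symmetry in the other particles. Also $\sum_j|\nabla_jJ_i|^2\le CJ_i^2$, since $\sum_j|\nabla_j\Theta|^2\le C\Theta/\rho$. The Schr\"odinger equation gives
$$\av{J_i(H-E_0)J_i}=\sum_j\frac{\hbar^2}{2m_j}\av{|\nabla_jJ_i|^2}\le C\av{J_i^2}.$$
Drop $H^{(i)}-E_0$, commute $P_i$ with $\eta(x_i)^{1/2}$, and sum over $i$:
\begin{equation}\label{rem}
\frac1\rho\sum_i\Big(\|\eta(x_i)^{1/2}P_i\Theta^{k/2}\Omega\|^2+\av{\eta(x_i)\Phi_i\Theta^k}\Big)\le C\av{\Theta^{k+1}}.
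\end{equation}

Divide the torus into cubes $Q$ of side of order one, so small that $g(x-x')\ge c$ within a cube. Let $\rho\,r_{\alpha Q}$ be the particle numbers, and let $\eta_Q$ be the minimum of $\eta$ on $Q$. A boson in $Q$ has $\Phi_i\ge c(r_{bQ}-1/\rho)$. For the fermions, apply \eqref{neu} to $\Theta^{k/2}\Omega$. The left side of \eqref{rem} is thus at least
$$\Big\langle\Theta^k\Big(c\sum_Q\eta_Q(r_{bQ}^2+r_{fQ}^{5/3})-C\Theta\Big)\Big\rangle\ge c\av{\Theta^{k+5/3}}-C\av{\Theta^{k+1}},$$
where we used $\sum\eta_Q\le C$ and Jensen's inequality. So $\av{\Theta^{k+5/3}}\le C\av{\Theta^{k+1}}$, and H\"older's inequality bounds all moments. Inequality \eqref{rem} with $k=0$ and translation invariance give $\av T\le C\rho V$.

A bounded shift of one particle changes $\eta(x_j)$ and $\Theta$ by bounded factors, and $|\varphi|\le C\eta$. Thus the $j$-th integrand in $\av{\psi',\Theta^kA\Theta^{-k-1}\psi}$ is at most $C/\rho$ times the product of $(\eta(x_j)/\Theta)^{1/2}|\psi'|$ and the shift of $(\eta(x_j)/\Theta)^{1/2}|\psi|$. The Schwarz inequality and $\rho^{-1}\sum\eta(x_j)\le\Theta$ prove \eqref{A1}.

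The Schwarz inequality also proves \eqref{A2}. Here one uses that $Y(P_j)\Omega$ has definite total momentum, so that $x_j$ is uniformly distributed in this state. \qed

\paragraph{Proof of Lemma \ref{l2}.} (i) The choice \eqref{par} of $\mu_\alpha$ gives the identity
$$
H={\cal E}+(T-\mu_0N_f-E_F)+\frac{\rho V}2\sum_k\sum_{\alpha,\beta}\hat v_{\alpha\beta}(k)d_\alpha(k)^*d_\beta(k)-\frac1{2\rho}\sum_\alpha v_{\alpha\alpha}(0)N_\alpha .
$$
As a trial state take $\lfloor n_b\rho V\rfloor$ bosons at rest and the filled Fermi ball. In this state $d_\alpha(0)\to0$, because $\hbar/L\to0$. For $k\ne0$ the cross terms vanish, and $|N_\alpha(k)|^2$ has expectation at most $N_\alpha$. These terms contribute $O(V)$, so $E_0\le{\cal E}+o(\rho V)$. In $\Omega$ the last term of the identity is $O(V)$ by Lemma \ref{l1}. This proves \eqref{en}.

(ii) By translation invariance, the squared norm in \eqref{hom} equals
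$$\sum_k|\hat\varphi(k)|^2\av{|d_\alpha(k)|^2}.$$
Choosing $\varphi$ with $|\hat\varphi|\ge1$ on $|k|\le k_0$ gives one implication. Next choose $\varphi=e^{ik_1x}\varphi_0$ with $|\hat\varphi_0|\ge1$ on the unit ball. Lemma \ref{l1} then gives
\begin{equation}\label{tail}
\sum_{|k-k_1|\le1}\av{|d_\alpha(k)|^2}\le C\qquad\text{for all }k_1 .
\end{equation}
This controls the large $k$ and gives the converse, uniformly in $\varphi$.

(iii) Let $\Pi$ project on $|P|\le p_F$, and let $\Pi'=1-\Pi$. Let $\rho V\zeta$ be the expected number of fermions outside the ball plus holes inside it. Separating the levels within $\epsilon$ of $\mu_0$ gives $\zeta\le K/\epsilon+C\epsilon+o(1)$. Hence $\zeta\to0$.

Split the fermion field into its parts $\psi_<$ inside and $\psi_>$ outside the ball. With sums over spin, translation invariance and the anticommutation relations give
$$
\sum\|\psi_>(x)\Omega\|^2+\sum\|\psi_<(x)^*\Omega\|^2=\rho\zeta,\qquad\sum\|\psi_<(x)\|^2\le C\rho .
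$$
Take $y=0$ and write $O=\varphi e^{iaP}=O\Pi'+\Pi O\Pi+\Pi'O\Pi$. Let $d\Gamma$ denote second quantization, and put $\Psi=\delta A\Omega$. Lemma \ref{l1} gives $\|\Theta^{1/2}\Psi\|\le C$. We estimate the three parts of $O$.

First, $\rho^{-1}|\av{\Psi,d\Gamma(O\Pi')\Omega}|\le C\zeta^{1/2}$ by \eqref{A2}.

Second,
$$d\Gamma(\Pi O\Pi)-{\rm Tr}\,\Pi O=-\sum\int\varphi(x)\,\psi_<(x+\hbar a)\psi_<(x)^*dx .$$
Applied to $\Omega$, this has norm at most $C\rho\zeta^{1/2}$. The Riemann sum $\rho^{-1}{\rm Tr}\,\Pi O$ tends to $n_fF_f(a)\int\varphi$.

Third, let $X=d\Gamma(\Pi'O\Pi)$. Then $X^*=\sum\int\bar\varphi(x)\psi_<(x+\hbar a)^*\psi_>(x)\,dx$, so $\|X^*\Omega\|\le C\rho\zeta^{1/2}$. Also
$$[X^*,X]\le d\Gamma(\Pi O^*O\Pi)\le{\rm Tr}\,\Pi O^*O\Pi\le C\rho .$$
Therefore $\|X\Omega\|^2\le C(\rho^2\zeta+\rho)$.

Adding the three parts gives $\|\Psi\|^2=\av{\Psi,\delta A\Omega}\le C\zeta^{1/2}+o(1)$, uniformly in $a$ and $\varphi$.

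(iv) By (ii) and \eqref{tail}, the sum in \eqref{en} tends to zero. Hence $K\to0$, and (iii) covers the fermions. For a boson operator $A$, let $A^0$ be the same operator with $a=0$. Apply \eqref{A2} with $Y=e^{iaP}-1$ and $\psi=(A-A^0)\Omega$. Since $|Y|\le|a||P|$, we get $\|(A-A^0)\Omega\|^2\le CK^{1/2}\to0$. Finally, $\|\delta A^0\Omega\|\to0$ by \eqref{hom}. \qed

\end{document}
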